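\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Emax}{E_{\mathrm{max}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Large Average Subtensor Problem: An Elementary Proof of the
Ground-State Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an $N\times\cdots\times N$ tensor of order $p$ with independent standard
normal entries. Hegade K.\,R.\ and K{\i}z{\i}lda\u{g}~\cite{HK25} proved that when $p$ is
large and $\limsup k/N<1$, the largest average of a $k\times\cdots\times k$ subtensor is
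within a factor $1-\epsilon$ of its first moment bound $\Emax$. Their proof is a second
moment computation, amplified by Gaussian concentration.

We give a short, self-contained proof that uses only first moments. It needs no
bivariate tail estimate, no concentration inequality, and no Gaussian comparison
inequality. The resulting bound is non-asymptotic and holds whenever $p(1-k/N)$ exceeds a
constant depending only on $\epsilon$. This dependence on the density $k/N$ is of optimal
order. The same counting lemma also gives a short proof of the multi Overlap Gap Property
established in~\cite{HK25}.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}\label{sec:intro}
In this paper, we revisit the ground state of the \emph{large average subtensor} problem.
Let $1\le k<N$, and let $\boldsymbol{A}\in(\R^N)^{\otimes p}$ have independent
$\mathcal{N}(0,1)$ entries. The \emph{ground-state value} is
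\[
M^*:=\max_{\substack{I_1,\dots,I_p\subset[N]\\ |I_1|=\cdots=|I_p|=k}}\ \frac{1}{k^p}
\sum_{i_1\in I_1,\dots,i_p\in I_p}A_{i_1,\dots,i_p}.
\]
This is a maximum of $\binom Nk^p$ centered normal variables of variance $k^{-p}$. By a
union bound, it rarely exceeds
\[
\Emax:=\sqrt{\frac{2p}{k^p}\log\binom Nk}.
\]
Hegade K.\,R.\ and K{\i}z{\i}lda\u{g}~\cite[Theorem~3.1]{HK25} showed that this bound is
nearly attained once $p$ is a large constant, even if $k$ is proportional to $N$.

All of the difficulty is in the lower bound. In~\cite{HK25}, the second moment method
produces a near-optimal subtensor only with exponentially small probability, and a
separate concentration argument then raises that probability to $1-o(1)$. This prompts
the following question:
\begin{center}
\emph{Can the lower bound, like the upper bound, be read off from a single expectation?}
\end{center}
We show that it can. We count a certain kind of subtensor of which there can never be
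many. If $M^*$ had a noticeable chance of being small, the expected number of these
subtensors would exceed their largest possible number.

\subsection{Connections to Lower Bounds for Gaussian Maxima}\label{sec:connections}
Our probabilistic step, Proposition~\ref{prop:gauss}, is a minoration of Sudakov type
whose leading constant becomes sharp as the correlations vanish. Estimates of this kind
are classical. They are usually obtained by extracting a weakly correlated subfamily and
comparing it with an equicorrelated vector through Slepian's lemma~\cite{Sle62}; see Lopes
and Yao~\cite{LY22} for sharp lower-tail bounds under bounded correlations. What we offer
is a direct argument that needs neither the extraction nor the comparison.

The closest earlier argument we know is Harper's conditioning
step~\cite[Proposition~1]{Har13}. It also sums over the location $t$ of a large value, and
uses the independence of $X_t$ from the residuals $X_s-\EE[X_sX_t]X_t$. Harper then
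bounds the probability that the residuals are small by a Gaussian comparison and a
Brownian maximal inequality. We avoid that work by bounding this probability in terms of
the very quantity we want to estimate, namely the probability that the maximum is small.
This is in the spirit of the Gaussian shift proof of the dual Sudakov
inequality~\cite[Chapter~3]{LT91}, of strong converses in channel coding~\cite{Wol57}, and
of the proof of Sudakov minoration from Fano's inequality in~\cite[Section~5.2]{PZ26}.

\subsection{Submatrices and Subtensors: Prior Work}
For $p=2$ and slowly growing $k$, the ground state was determined by Bhamidi, Dey, and
Nobel~\cite{BDN17}, who also asked about $k=\Theta(N)$. Gamarnik and Li~\cite{GL18}
analyzed greedy algorithms for matrices and established an Overlap Gap Property (OGP). For
matrices with $k=\Theta(N)$, replica predictions appear in~\cite{EKPZ24} and upper bounds
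in~\cite{Sto26}.

The tensor model was introduced in~\cite{HK25} and, from the viewpoint of statistical
physics, in~\cite{EMPZ25}. Besides the ground-state theorem, \cite{HK25} proves a multi
OGP and analyzes a greedy algorithm, which we do not revisit. Bhamidi, Gamarnik, and
Gong~\cite{BGG25} showed that this algorithm is optimal among online algorithms. For the
Ising $p$-spin model, the analogous large-$p$ ground-state estimate has a second moment
proof~\cite{GJK23}. The only earlier proof of the subtensor theorem that we know of is the
one in~\cite{HK25}.

\section{Overview of Our Results}\label{sec:overview}
No asymptotic assumption on $k$ or $N$ is needed. Our bounds involve the parameters only
through
\[
n:=\binom Nk^p\qquad\text{and}\qquad q:=p\Bigl(1-\frac kN\Bigr).
\]

\paragraph{Ground-State Value} The main result is the following form of the theorem
of~\cite{HK25}.
\begin{theorem}[Informal, see Theorem~\ref{thm:main}]
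If $q$ is large in terms of $\epsilon$, then $(1-\epsilon)\Emax\le M^*\le\Emax$ with
probability $1-O(1/\sqrt{\log n})$.
\end{theorem}
The conclusion is false when $q$ is small; see Remark~\ref{rem:necessary}.

\paragraph{Overlap Gap Property} As a by-product, we recover the multi OGP
of~\cite{HK25}. It plays no role in the ground-state proof.
\begin{theorem}[Informal, see Theorem~\ref{thm:ogp}]
Let $\gamma>1/\sqrt m$ and keep $k/N$ bounded away from $1$. For large $p$, with high
probability, no $m$ subtensors of average at least $\gamma\Emax$ have all their overlaps
in a certain fixed interval.
\end{theorem}

\paragraph{Comparison with~\cite{HK25}} We keep the union bound for $M^*\le\Emax$, and the
insight that for large $p$ a subtensor is nearly uncorrelated with all but a few others.
To turn that insight into a lower bound, \cite{HK25} uses the Paley--Zygmund inequality, a
bivariate normal tail bound, an estimate for sums of products of binomial coefficients,
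and a decomposition of the second moment according to the $p$ intersection sizes. It then
applies the Borell--TIS inequality twice, following Frieze~\cite{Fri90}. Here the
probabilistic steps are replaced by one use of linearity of expectation, and the
combinatorial steps by the textbook bound on the volume of a Hamming ball. The only
Gaussian facts we use are one-dimensional tail bounds and the independence of uncorrelated
jointly normal variables.

\paragraph{Notation} We write $[N]=\{1,\dots,N\}$ and $\triangle$ for symmetric
difference. Logarithms without a subscript are natural. Let $T$ be the set of $p$-tuples
of $k$-subsets of $[N]$, so that $|T|=n\ge2^p$. For $t=(I_1,\dots,I_p)$ and
$s=(J_1,\dots,J_p)$ in $T$, put
\begin{equation}\label{eq:X}
X_t:=k^{-p/2}\sum_{i_1\in I_1,\dots,i_p\in I_p}A_{i_1,\dots,i_p},\qquad
\rho_{st}:=\EE[X_sX_t]=\prod_{j=1}^p\frac{|I_j\cap J_j|}{k}.
\end{equation}
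Each $X_t$ is standard normal, and
\[
\frac{M^*}{\Emax}=\frac{\max_{t\in T}X_t}{a},\qquad\text{where}\quad a:=\sqrt{2\log n}.
\]
Finally, $Q(x):=\PP[\mathcal N(0,1)\ge x]$. We use the standard bounds
\begin{equation}\label{eq:tail}
\frac{x}{1+x^2}\cdot\frac{e^{-x^2/2}}{\sqrt{2\pi}}\le Q(x)\le
\min\Bigl\{1,\frac{1}{x\sqrt{2\pi}}\Bigr\}\,e^{-x^2/2},\qquad x>0.
\end{equation}
In particular, $Q(x)\ge e^{-x^2/2}/(6x)$ for $x\ge1$.

\section{Ground-State Value}\label{sec:ground}
\begin{theorem}\label{thm:main}
For every $\epsilon\in(0,1)$ there is a constant $C(\epsilon)$ such that, whenever
$1\le k<N$ and $p(1-k/N)\ge C(\epsilon)$,
\[
\PP\bigl[M^*>\Emax\bigr]\le\frac{1}{\sqrt{4\pi p\log\binom Nk}}
\quad\text{and}\quad
\PP\bigl[M^*<(1-\epsilon)\Emax\bigr]\le\binom Nk^{-\epsilon p/5}.
\]
One can take $C(\epsilon)=O\bigl(\epsilon^{-1}\log^2(2/\epsilon)\bigr)$.
\end{theorem}

This contains~\cite[Theorem~3.1]{HK25}, whose standing assumption is that $N\to\infty$
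and $\limsup k/N<1$. Indeed, pick $\alpha<1$ with $k\le\alpha N$ for all large $N$, and
set $P^*=\lceil C(\epsilon)/(1-\alpha)\rceil$. For every $p\ge P^*$,
Theorem~\ref{thm:main} gives
\[
\PP\bigl[(1-\epsilon)\Emax\le M^*\le\Emax\bigr]\ge
1-O\left(\frac{1}{\sqrt{\log\binom Nk}}\right),
\]
which is the conclusion of that theorem. In addition, Theorem~\ref{thm:main} allows $p$
to vary with $N$ and $k/N$ to tend to $1$.

\paragraph{Probability Estimate} By~\eqref{eq:tail},
$\PP[M^*>(1+\epsilon)\Emax]\le nQ((1+\epsilon)a)\le n^{-2\epsilon}$. So under the
hypothesis of Theorem~\ref{thm:main}, $|M^*/\Emax-1|\le\epsilon$ with probability at least
$1-2\binom Nk^{-\epsilon p/5}$. This recovers the two-sided variant stated
in~\cite[Section~3]{HK25}.

\begin{remark}\label{rem:necessary}
The threshold $P^*$ depends on $\alpha$, as it does in the proof in~\cite{HK25}, where the
notation suppresses this. The order $1/(1-\alpha)$ cannot be improved. To see this, let
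$Z$ be $N^{-p/2}$ times the sum of all entries of $\boldsymbol A$, and let
$\beta=\EE[X_tZ]=(k/N)^{p/2}$. Then $X_t-\beta Z$ has variance $1-(k/N)^p\le q$. If
$q\le1/16$, a union bound gives
\[
\PP\bigl[M^*>\Emax/2\bigr]\le
\PP\Bigl[\max_t\,(X_t-\beta Z)>\frac a4\Bigr]+\PP\Bigl[Z>\frac a4\Bigr]
\le nQ(a)+Q(a/4),
\]
which tends to $0$ as $n\to\infty$.
\end{remark}

\subsection{Proof Overview for Theorem~\ref{thm:main}}
Call two subtensors \emph{neighbors} if their correlation exceeds a small constant
$\eta$. Neighbors are close in Hamming distance, so for large $q$ each subtensor has at
most $n^{\epsilon/2}$ of them.

Let $b=(1-\epsilon/2)a$, and suppose that all the $X_s$ lie somewhat below $b$. Resample
one variable $X_t$, keeping the part of $\boldsymbol A$ independent of it fixed. With
probability $Q(b)$ the new value is at least $b$. The non-neighbors of $t$ move by at most
an $\eta$ fraction of the change, so $t$ now beats all of them. Hence, if a small maximum
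were likely, the expected number of subtensors that beat all their non-neighbors would be
at least of order $nQ(b)$, which is much larger than $n^{\epsilon/2}$. But two such
subtensors must be neighbors, since otherwise each would beat the other. So there are
never more than $n^{\epsilon/2}$ of them. The complete proof is in
Sections~\ref{sec:pf-main}--\ref{sec:pf-count}.

\section{The Overlap Gap Property}\label{sec:ogp}
We restate~\cite[Definition~5.1]{HK25} in our notation. Let
$\boldsymbol A^{(0)},\dots,\boldsymbol A^{(m)}$ be independent copies of $\boldsymbol A$.
Write $X^{(i)}_t(\tau)$ for the variable $X_t$ of~\eqref{eq:X} computed from the tensor
$\cos(\tau)\boldsymbol A^{(0)}+\sin(\tau)\boldsymbol A^{(i)}$.

\begin{definition}\label{def:ogp}
Let $\gamma>0$, $\frac12<\nu_1<\nu_2<1$ and $\mathcal J\subset[0,\pi/2]$. The set
$S_\gamma(m,\nu_1,\nu_2,\mathcal J)$ consists of those $(t_1,\dots,t_m)\in T^m$, with
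$t_i=(I_{1,i},\dots,I_{p,i})$, for which:
\begin{itemize}
\item[(a)] $\nu_1k\le|I_{j,i}\cap I_{j,i'}|\le\nu_2k$ for all $j\in[p]$ and all $i\ne i'$;
\item[(b)] for some $\tau_1,\dots,\tau_m\in\mathcal J$, we have
$X^{(i)}_{t_i}(\tau_i)\ge\gamma a$ for all $i\in[m]$.
\end{itemize}
\end{definition}

The following is a non-asymptotic form of~\cite[Theorem~5.2]{HK25}.

\begin{theorem}\label{thm:ogp}
Let $\alpha\in(0,1)$, $m\in\mathbb N$ and $\gamma>1/\sqrt m$. There are $P\in\mathbb N$,
$\frac12<\nu_1<\nu_2<1$ and $c>0$ such that, whenever $p\ge P$, $1\le k\le\alpha N$ and
$|\mathcal J|\le\binom Nk^c$,
\[
\PP\bigl[S_\gamma(m,\nu_1,\nu_2,\mathcal J)\ne\varnothing\bigr]\le\binom Nk^{-cp}.
\]
\end{theorem}

\paragraph{Proof Sketch} As in~\cite{HK25}, we take a union bound over tuples and angles.
If $m$ variables are all large then so is their sum, which is a single normal variable.
This device is standard in the OGP literature (see, e.g.,~\cite{HS25,BGG25}). It removes
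the need for Slepian's lemma, multivariate tail bounds and matrix perturbation estimates.
The proof is in Section~\ref{sec:pf-ogp}.

\section{Open Questions and Future Work}
\paragraph{Fixed $p$ and the Rate in $p$} For $k\le\alpha N$, Theorem~\ref{thm:main}
bounds the relative gap between $M^*$ and $\Emax$ by $O_\alpha(p^{-1}\log^2p)$. We do not
expect this rate to be sharp, since the proof looks at a single correlation level. For the
same reason, the argument does not identify the ground state at a fixed order such as
$p=2$.

\paragraph{Other Entry Distributions} Normality is what makes the residuals independent
of $X_t$. It would be interesting to know whether an exponential tilt of the entries of
one subtensor gives an equally short proof for other distributions.

\section{Proofs}
\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:pf-main}
We use two facts, proved in Sections~\ref{sec:pf-gauss} and~\ref{sec:pf-count}. The first
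holds for any Gaussian vector with standard marginals.

\begin{proposition}\label{prop:gauss}
Let $(X_t)_{t\in T}$ be $n$ jointly normal variables with mean $0$, variance $1$ and
correlations $\rho_{st}$. Fix $\eta\in(0,1)$, and call $s$ and $t$ neighbors if
$|\rho_{st}|>\eta$. Suppose that every $t$ has at most $B$ neighbors, itself included.
Then for all $b>0$,
\[
\PP\Bigl[\max_{t\in T}X_t<(1-2\eta)b\Bigr]\le2Q(b)+\frac{B}{nQ(b)}.
\]
\end{proposition}

The second concerns the subtensor correlations~\eqref{eq:X}, which are non-negative.

\begin{lemma}\label{lem:count}
Let $\theta\in(0,1)$ and $\kappa(\theta):=\theta\log_2(2e/\theta)$. For every $t\in T$, at
most $n^{\kappa(\theta)}$ elements $s\in T$ satisfy $\rho_{st}>e^{-\theta q/2}$.
\end{lemma}

\paragraph{Upper Bound} By a union bound and~\eqref{eq:tail},
\[
\PP[M^*>\Emax]\le nQ(a)\le\frac{1}{a\sqrt{2\pi}}=\frac{1}{\sqrt{4\pi\log n}}.
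\]

\paragraph{Lower Bound} Choose $\theta\in(0,1)$ with $\kappa(\theta)\le\epsilon/2$, and
$n_0\ge8$ such that $7\sqrt{2\log x}\le x^{\epsilon/20}$ for all $x\ge n_0$. Set
\[
C(\epsilon):=\max\Bigl\{\frac2\theta\log\frac4\epsilon,\ \log_2n_0\Bigr\}.
\]
Both $1/\theta$ and $\log n_0$ can be taken to be $O(\epsilon^{-1}\log(2/\epsilon))$,
which gives the stated order of $C(\epsilon)$.

Let $q\ge C(\epsilon)$. Then $n\ge2^p\ge n_0$ and $e^{-\theta q/2}\le\epsilon/4$. By
Lemma~\ref{lem:count}, Proposition~\ref{prop:gauss} applies with
\[
\eta=\epsilon/4,\qquad B=n^{\epsilon/2},\qquad b=(1-\epsilon/2)a.
\]
Here $a\ge2$, $1\le b\le a$, and $(1-2\eta)b\ge(1-\epsilon)a$. Moreover,
$e^{-b^2/2}=n^{-(1-\epsilon/2)^2}$ lies between $n^{-1+3\epsilon/4}$ and $n^{-1/4}$.
Therefore, by~\eqref{eq:tail},
\[
\PP\bigl[M^*<(1-\epsilon)\Emax\bigr]
\le2n^{-1/4}+\frac{6a\,n^{\epsilon/2}}{n^{3\epsilon/4}}
\le7a\,n^{-\epsilon/4}\le n^{-\epsilon/5}.
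\]
This proves Theorem~\ref{thm:main}.\qed

\subsection{Proof of Proposition~\ref{prop:gauss}}\label{sec:pf-gauss}
Let $F$ be the event $\{\max_sX_s<(1-2\eta)b\}$. For $t\in T$, define
\[
G_t:=\bigl\{X_s-\rho_{st}X_t<(1-\eta)b\ \text{ for every non-neighbor $s$ of $t$}\bigr\}.
\]
The variables $X_s-\rho_{st}X_t$ are uncorrelated with $X_t$. By joint normality, $G_t$ is
independent of $X_t$. If $F$ occurs and $|X_t|\le b$, then every non-neighbor $s$ of $t$
satisfies $X_s-\rho_{st}X_t<(1-2\eta)b+\eta b$, so $G_t$ occurs. Hence
\[
\PP[G_t]\ge\PP[F]-2Q(b).
\]
Call $t$ a \emph{peak} if $G_t$ occurs and $X_t\ge b$. If $t$ is a peak and $s$ is a
non-neighbor of $t$, then
\[
X_s<(1-\eta)b+\eta X_t\le X_t.
\]
Any two peaks are therefore neighbors, and so there are always at most $B$ peaks. Taking
expectations,
\[
B\ge\sum_{t\in T}\PP[t\text{ is a peak}]=\sum_{t\in T}Q(b)\,\PP[G_t]
\ge nQ(b)\bigl(\PP[F]-2Q(b)\bigr).
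\]
Rearranging gives the claim.\qed

\subsection{Proof of Lemma~\ref{lem:count}}\label{sec:pf-count}
Identify $t=(I_1,\dots,I_p)$ with the subset $\{(j,i):i\in I_j\}$ of $[p]\times[N]$. For
$s=(J_1,\dots,J_p)$,
\[
\rho_{st}=\prod_{j=1}^p\Bigl(1-\frac{|I_j\triangle J_j|}{2k}\Bigr)
\le\exp\Bigl(-\frac{|s\triangle t|}{2k}\Bigr).
\]
Put $\ell=\min\{k,N-k\}$ and $r=\theta p\ell$. If $\rho_{st}>e^{-\theta q/2}$, then
\[
|s\triangle t|<\theta qk=\theta p\,\frac{k(N-k)}{N}\le r.
\]
Given $t$, the set $s\triangle t$ determines $s$. It thus suffices to bound the number $V$
of subsets of $[p]\times[N]$ of size at most $r$. With $x=\theta\ell/N\in(0,1)$,
\[
Vx^r\le\sum_{D\subset[p]\times[N]}x^{|D|}=(1+x)^{pN}\le e^{r}.
\]
Since $N/\ell\ge2$, we have $e/\theta\le(N/\ell)^{\log_2(e/\theta)}$. Consequently,
\[
V\le\Bigl(\frac e\theta\cdot\frac N\ell\Bigr)^{\theta p\ell}
\le\Bigl(\frac N\ell\Bigr)^{\kappa(\theta)p\ell}\le n^{\kappa(\theta)},
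\]
where the last step uses $(N/\ell)^\ell\le\binom N\ell=\binom Nk$.\qed

\subsection{Proof of Theorem~\ref{thm:ogp}}\label{sec:pf-ogp}
Choose $\delta>0$ with $(1+\delta)(1+3\delta)\le m\gamma^2$, and set $c=\delta/m$. Choose
$\theta\in(0,1)$ with $\kappa(\theta)\le c$, and any $\nu_1<\nu_2$ in the interval
$(e^{-\theta(1-\alpha)/2},1)\subset(\frac12,1)$. Finally, choose $P$ with
$m\nu_2^P\le\delta$, and let $p\ge P$.

\paragraph{Counting Estimate} Under condition~(a) of Definition~\ref{def:ogp}, each $t_i$
satisfies $\rho_{t_1t_i}\ge\nu_1^p>e^{-\theta q/2}$, because $q\ge(1-\alpha)p$. By
Lemma~\ref{lem:count}, at most $n\cdot n^{c(m-1)}\le n^{1+\delta}$ tuples satisfy~(a).
There are at most $|\mathcal J|^m\le n^\delta$ choices of $\tau_1,\dots,\tau_m$.

\paragraph{Probability Estimate} Fix such a tuple and such angles. The variables
$Y_i=X^{(i)}_{t_i}(\tau_i)$ are jointly normal with mean $0$ and variance $1$. For
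$i\ne i'$,
\[
\EE[Y_iY_{i'}]=\cos(\tau_i)\cos(\tau_{i'})\,\rho_{t_it_{i'}}\in[0,\nu_2^p].
\]
Their sum therefore has variance at most $m+m^2\nu_2^p\le m(1+\delta)$.
By~\eqref{eq:tail},
\[
\PP\Bigl[\min_iY_i\ge\gamma a\Bigr]\le\PP\Bigl[\sum_iY_i\ge m\gamma a\Bigr]
\le n^{-m\gamma^2/(1+\delta)}\le n^{-1-3\delta}.
\]
A union bound over the at most $n^{1+2\delta}$ choices shows that
$S_\gamma(m,\nu_1,\nu_2,\mathcal J)$ is non-empty with probability at most
$n^{-\delta}\le\binom Nk^{-cp}$.\qed

\end{document}
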